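\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A sparse semialgebraic Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many theorems of Ramsey type say that, however the edges of a large complete $k$-uniform hypergraph are labelled with real numbers or vectors, the labels on some copy of a fixed hypergraph $H$ satisfy a prescribed Boolean combination of polynomial inequalities. We prove that every such theorem holds in the binomial random hypergraph at the density $Cn^{-1/m_k(H)}$ of the random Ramsey theorem. This follows from a general transference principle for real labellings of sparse random sets. As applications, we determine the threshold for every edge-ordering of $G(n,p)$ to contain a canonically ordered clique, and we find graphs with this property whose cliques form a hypergraph of large girth.
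\end{abstract}

\maketitle

\section{Introduction}

A $k$-uniform hypergraph ($k$-graph for short) is a family of $k$-element sets, called edges. Ramsey's theorem \cite{Ramsey} states that for every $k$-graph $H$ and every $r$, any $r$-colouring of the edges of a sufficiently large complete $k$-graph contains a monochromatic copy of $H$. Two classical variants allow infinitely many labels. Erd\H os and Rado \cite{ER} showed that an arbitrary colouring contains a copy of $H$ coloured in one of $2^k$ canonical ways, and Leeb (see \cite{RRSSS}) showed that an arbitrary linear ordering of the edges contains a copy ordered in one of $k!\,2^k$ canonical ways. All three results can be read as statements about real labels, which are compared with constants, tested for equality, or compared with each other. One may just as well add and multiply the labels. For instance, by Ramsey's theorem for triples, any positive weighting of a large complete graph contains a $K_t$ in which either every triangle satisfies the triangle inequalities or none does.

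In this paper, we show that every statement of this kind remains true in sparse random hypergraphs. A subset of $\RR^M$ is \emph{semialgebraic} if it is a finite Boolean combination of sets $\{P>0\}$ with $P$ a real polynomial. A \emph{labelling} of a $k$-graph $G$ with $V(G)\subseteq\NN$ is a map $f\colon E(G)\to\RR^d$. A \emph{semialgebraic $H$-pattern} $\Phi$ consists of a semialgebraic set $\Phi_\prec\subseteq(\RR^d)^{E(H)}$ for each linear order $\prec$ on $V(H)$. A copy of $H$ in $G$ \emph{realises} $\Phi$ if, for some isomorphism $\psi$ from $H$ onto the copy, we have $(f(\psi(e)))_{e\in E(H)}\in\Phi_\prec$, where $\prec$ is the order that $\psi$ pulls back from $\NN$. We write $G\to\Phi$ if every labelling of $G$ has a copy of $H$ realising $\Phi$, and we call $\Phi$ \emph{unavoidable} if $G\to\Phi$ for some finite complete $k$-graph $G$. The random $k$-graph $G^{(k)}(n,p)$ contains each $k$-subset of $[n]$ independently with probability $p$, and
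\[
 m_k(H):=\max\left\{\frac{e(H')-1}{v(H')-k}\colon H'\subseteq H,\ v(H')>k\right\}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $H$ be a $k$-graph that has no isolated vertices and is not a matching, and let $\Phi$ be an unavoidable semialgebraic $H$-pattern. Then there exist $c,C>0$ such that, if $p\ge Cn^{-1/m_k(H)}$, then
\[
 \lim_{n\to\infty}\PP\big(G^{(k)}(n,p)\to\Phi\big)=1.
\]
Moreover, with probability tending to $1$, every labelling has at least $cn^{v(H)}p^{e(H)}$ copies of $H$ realising $\Phi$.
\end{theorem}

Unavoidability is clearly necessary. As we recall next, the exponent cannot be improved in general, although a particular pattern may have a lower threshold.

\subsection{Sparse Ramsey theorems}
The model for Theorem~\ref{thm:main} is the random Ramsey theorem of R\"odl and Ruci\'nski. For cliques in $G(n,p)=G^{(2)}(n,p)$, where $m_2(K_t)=(t+1)/2$, it reads as follows.

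\begin{theorem}[\cite{RR93,RR95}]\label{thm:RR}
Let $t\ge3$ and $r\ge2$. Then there exist $c,C>0$ such that
\[
 \lim_{n\to\infty}\PP\big(\text{every $r$-colouring of $G(n,p)$ has a monochromatic $K_t$}\big)=
 \begin{cases}0&\text{if }p\le cn^{-2/(t+1)};\\ 1&\text{if }p\ge Cn^{-2/(t+1)}.\end{cases}
\]
\end{theorem}

We call the two halves of such a result its $0$-statement and its $1$-statement. The $1$-statement was extended to hypergraphs by Friedgut, R\"odl and Schacht \cite{FRS} and by Conlon and Gowers \cite{CG}. The constant $C$ depends on $r$, so these theorems do not apply to an infinite set of labels.

Results for infinitely many labels are recent. Kam\v cev and Schacht \cite{KS} found the threshold for the Erd\H os--Rado theorem for cliques in graphs. Alvarado, Kohayakawa, Morris and Mota treated colourings from bounded lists \cite{AKMM1} and even cycles \cite{AKMM2}. In the integers, Alvarado, Kohayakawa, Morris, Mota and Ortega \cite{AKMMO} handled arithmetic progressions, and Lou, Wang, Wu and Yan \cite{LWWY} handled partition regular systems. In all of this work the labels are only tested for equality. The proofs in \cite{AKMMO,LWWY} make use of this by merging small colour classes until boundedly many remain, an operation that does not preserve an ordering or an arithmetic relation between labels. Patterns defined by equalities are a special case of Theorem~\ref{thm:main}, in any uniformity.

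Some restriction on the pattern is needed. Fix $N\ge5$ and choose a different real number for each pair $(G,e)$, where $G$ is a finite $K_N$-free graph and $e\in E(G)$. Let $\Phi$ consist of all triples of reals except those that represent the three edges of a triangle in one of these graphs. If a labelling of $K_N$ avoided $\Phi$, then the labels at a vertex would represent $N-1\ge4$ distinct edges of one graph $G$, any two of them in a common triangle. Such edges form a star spanning a $K_N$, which is impossible. So $\Phi$ is unavoidable. However, every $K_N$-free graph has a labelling that avoids $\Phi$, and this includes $G(n,p)$ asymptotically almost surely (a.a.s.\ for short) when $p=o(n^{-2/(N-1)})$. Note that two reals lie in at most one of the exceptional triples, so it would not be enough to assume that $\Phi$ has bounded VC-dimension.

\subsection{Sparse canonical orderings}
An ordering of the edges of $K_t$ is \emph{canonical} if, for some enumeration $v_1,\dots,v_t$ of the vertices, the edges $v_iv_j$ with $i<j$ are sorted lexicographically by one of the four keys
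\[
 (i,j),\qquad (i,-j),\qquad (j,i),\qquad (j,-i).
\]
For graphs, Leeb's theorem says that every edge-ordering of a sufficiently large complete graph contains a canonically ordered $K_t$. Theorem~\ref{thm:main} supplies a $1$-statement for Leeb's theorem in every uniformity. For graphs we also prove the matching $0$-statement. Every ordering of $K_3$ is canonical, so we take $t\ge4$.

\begin{theorem}\label{thm:order}
Let $t\ge4$. Then there exist $c,C>0$ such that
\[
 \lim_{n\to\infty}\PP\big(\text{every edge-ordering of $G(n,p)$ has a canonical $K_t$}\big)=
 \begin{cases}0&\text{if }p\le cn^{-2/(t+1)};\\ 1&\text{if }p\ge Cn^{-2/(t+1)}.\end{cases}
\]
\end{theorem}

Random graphs also provide locally sparse examples. A \emph{$K_t$-cycle} of length $j\ge2$ in a graph consists of distinct copies $Q_1,\dots,Q_j$ of $K_t$ and distinct edges $e_1,\dots,e_j$ with $e_i\in E(Q_i)\cap E(Q_{i+1})$, where indices are taken modulo $j$.

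\begin{corollary}\label{cor:girth}
For all $t,g\ge3$ and every unavoidable semialgebraic $K_t$-pattern $\Phi$, there is a graph $G$ with $G\to\Phi$ that has no $K_t$-cycle of length at most $g$. In particular, there is a graph with no such cycle in which every edge-ordering has a canonical $K_t$.
\end{corollary}

Such a graph contains no $K_{t+1}$, and two of its copies of $K_t$ share at most one edge. For constructive results in this direction on canonical colourings, see \cite{ABRRSS}.

\subsection{The development of transference principles}
Conlon and Gowers \cite{CG} and Schacht \cite{Schacht} showed that many combinatorial theorems pass to sparse random sets for a common reason, and the container theorems of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} give a further general method. The strongest conclusions take the form of \emph{dense model} theorems, which imitate a subset or a finite colouring of the random set by one of the whole ground set; see \cite{CG,CGSS} and the recent work of Nenadov \cite{Nenadov}. Semialgebraic relations have their own Ramsey theory \cite{CFPSS}, and Fox, Gromov, Lafforgue, Naor and Pach \cite{FGLNP} studied them on random hypergraphs whose vertices carry the labels. Our labels sit on the randomly chosen elements themselves, and we know of no earlier transference result for semialgebraic relations in that setting. Theorem~\ref{thm:main} will follow from a dense model theorem of this type.

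Let $\cH$ be an $h$-graph on a set $V$ with at least one edge, and let $\Delta_j(\cH)$ be the largest number of edges containing a given set of $j$ vertices. We say that $\cH$ is \emph{$(K,\tau)$-bounded} if
\[
 \Delta_j(\cH)\le K\tau^{j-1}\frac{e(\cH)}{v(\cH)}\qquad\text{for all }j\in[h].
\]
This is the usual hypothesis of the container method. A semialgebraic set has \emph{complexity} at most $s$ if it can be described by at most $s$ polynomials of degree at most $s$, with arbitrary real coefficients. A \emph{test} of complexity at most $s$ assigns to each edge $e$ of $\cH$ a map $\varphi_e$ from $(\RR^d)^e$ to the standard basis of $\RR^r$ whose fibres have complexity at most $s$. For $X\subseteq V$ and $f\colon X\to\RR^d$, we write $\varphi_e(f)$ for $\varphi_e(f|_e)$ and set
\[
 N(f):=\sum_{e\in E(\cH),\ e\subseteq X}\varphi_e(f)\in\RR^r .
\]
Thus $N(f)$ counts the edges inside $X$ according to the outcome of the test. Finally, $V_p$ is the random set containing each element of $V$ independently with probability $p$.

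\begin{theorem}\label{thm:transfer}
For all integers $h\ge2$ and $d,r,s\ge1$ and all $K,\eps>0$, there exists $C>0$ such that the following holds. Let $\cH$ be a $(K,\tau)$-bounded $h$-graph on $V$, equipped with a test of complexity at most $s$, and let $C\tau\le p\le1$. Then, with probability at least $1-C/(p|V|)$, for every $f\colon V_p\to\RR^d$ there is some $g\colon V\to\RR^d$ with
\[
 \big\|p^{-h}N(f)-N(g)\big\|_1\le\eps\, e(\cH).
\]
\end{theorem}

The theorem applies equally to arithmetic structures. We record the case of progressions, which for sets $\Phi$ defined by equalities contains the $1$-statement of \cite{AKMMO}.

\begin{corollary}\label{cor:ap}
Let $h\ge3$ and let $\Phi\subseteq(\RR^d)^h$ be semialgebraic. Suppose that, for some $N$, every $f\colon[N]\to\RR^d$ admits an arithmetic progression $a_1<\dots<a_h$ with $(f(a_1),\dots,f(a_h))\in\Phi$. Then there exists $C>0$ such that, for $p\ge Cn^{-1/(h-1)}$, a.a.s.\ every $f\colon[n]_p\to\RR^d$ admits such a progression in $[n]_p$.
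\end{corollary}

We leave two questions open. The first is whether the $0$-statement of Theorem~\ref{thm:order} extends to hypergraphs. The second is whether Theorem~\ref{thm:transfer} holds for sets definable in other tame structures, such as the real field with exponentiation. Our proof would need an analogue of Theorem~\ref{thm:signs} below with the same dependence on the number of variables.

\subsection{Organisation}
Section~\ref{sec:prelim} collects the tools we need, and Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:ap} in Section~\ref{sec:main}, and we prove Theorem~\ref{thm:order} and Corollary~\ref{cor:girth} in Section~\ref{sec:order}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $\ell_1$-norm, and logarithms are natural.

\subsection{Semialgebraic sets}
The complexity of a map is the complexity of its graph. Substituting constants for some of the variables does not increase complexity. We use the Tarski--Seidenberg theorem and the existence of semialgebraic choice functions; see \cite[Chapters 2 and 6]{vdD}. The uniform versions stated here follow from the usual ones by treating the coefficients of the polynomials as further variables.

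\begin{theorem}[Quantifier elimination and choice]\label{thm:qe}
For every $s$ there exists $s'$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Consider a first-order formula of length at most $s$ in real variables, in which each atomic statement says that a tuple of variables lies in a set of complexity at most $s$. Then the set defined by the formula has complexity at most $s'$.
\item If $a,b\le s$ and $A\subseteq\RR^a\times\RR^b$ has complexity at most $s$, then there is a map $G\colon\RR^a\to\RR^b$ of complexity at most $s'$ such that $(y,G(y))\in A$ whenever $(y,z)\in A$ for some $z$.
\end{enumerate}
\end{theorem}

We also need Warren's bound \cite{Warren}, in the form that allows zero signs \cite{GJ}.

\begin{theorem}[Sign patterns]\label{thm:signs}
Let $P_1,\dots,P_N$ be real polynomials of degree at most $s$ in $M$ variables, where $N\ge M\ge1$ and $s\ge1$. Then the vector $(\operatorname{sgn}P_j(y))_{j\in[N]}\in\{-1,0,1\}^N$ takes at most $(8\mathrm esN/M)^M$ values as $y$ ranges over $\RR^M$.
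\end{theorem}

\subsection{A uniform law of large numbers}
The next lemma is the symmetrisation argument of Vapnik and Chervonenkis \cite{VC}, combined with Theorem~\ref{thm:signs}. What matters is that the error is small compared with $\mu$ as soon as $M/\mu$ is a small constant.

\begin{lemma}\label{lem:ulln}
Let $(b_1,A_1),\dots,(b_N,A_N)$ be independent random pairs, each taking finitely many values, where $b_j\in[0,1]$ and $A_j\subseteq\RR^M$ has complexity at most $s$. Suppose that $\sum_j\PP(b_j>0)\le\mu$, and set $\xi_j(y):=b_j\one[y\in A_j]$. Then
\[
 \EE\sup_{y\in\RR^M}\Big|\sum_{j=1}^N\big(\xi_j(y)-\EE\xi_j(y)\big)\Big|\le22\,s^{1/2}\mu^{3/4}M^{1/4}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $2\mu$, so we may assume that $M\le\mu$. By symmetrisation, it is also at most $2\,\EE\sup_y|\sum_j\sigma_j\xi_j(y)|$, where the $\sigma_j$ are independent uniform signs. Condition on the pairs, and let $Y$ be the number of $j$ with $b_j>0$. The corresponding sets $A_j$ are described by at most $sY$ polynomials. Padding this list to length $sY+M$ and applying Theorem~\ref{thm:signs}, we see that the vector $(\xi_j(y))_j$ takes at most $J:=(8\mathrm es^2(1+Y/M))^M$ values. Each of them has Euclidean norm at most $\sqrt Y$. Since $\log u\le2\sqrt u$, we have $\log(2J)\le14sM(1+Y/M)^{1/2}$. By the maximal inequality for sub-Gaussian variables \cite[Section 2.5]{BLM}, the conditional expectation of the supremum is at most
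\[
 \sqrt{2Y\log(2J)}\le\sqrt{28s}\,\big(Y^{1/2}M^{1/2}+Y^{3/4}M^{1/4}\big).
\]
As $\EE Y\le\mu$ and $M\le\mu$, Jensen's inequality gives the bound $4\sqrt{28s}\,\mu^{3/4}M^{1/4}$, which suffices.
\end{proof}

\subsection{Degrees in random subsets}
Let $\cH$ be a $(K,\tau)$-bounded $h$-graph on $V$ with $h\ge2$, and put $n:=|V|$ and $E:=e(\cH)$. Some vertex has degree at least $E/n$, while every degree is at most $n\Delta_2(\cH)\le K\tau E$. Hence
\begin{equation}\label{eq:taun}
 \tau n\ge1/K .
\end{equation}

\begin{lemma}\label{lem:var}
Let $\tau\le q\le1$, let $v\in V$ and $U\subseteq V\setminus\{v\}$, and let $\cE$ be a set of edges containing $v$. Then
\[
 W:=\sum_{e\in\cE}q^{-|e\cap U|}\one[e\cap U\subseteq V_q]
\]
satisfies $\EE W=|\cE|$ and $\Var W\le2^hK(\tau/q)\,|\cE|\,E/n$.
\end{lemma}

\begin{proof}
Each term has mean $1$, and the terms indexed by $e$ and $e'$ have covariance $q^{-|e\cap e'\cap U|}-1$. For a fixed $e$, these covariances sum to at most
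\[
 \sum_{\varnothing\ne I\subseteq e\cap U}q^{-|I|}\Delta_{|I|+1}(\cH)\le2^hK\frac\tau q\cdot\frac En.\qedhere
\]
\end{proof}

For $X\subseteq V$, let $d_X(v)$ be the number of edges $e\ni v$ with $e\setminus\{v\}\subseteq X$. If $X=V_p$ and $p\ge\tau$, then Lemma~\ref{lem:var} with $U=V\setminus\{v\}$, together with $\Delta_1(\cH)\le KE/n$, gives
\begin{equation}\label{eq:second}
 \sum_{v\in V}\EE\,d_X(v)^2\le2^{h+1}hK\,p^{2h-2}E^2/n .
\end{equation}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

Throughout this section, $V=[n]$ and $E=e(\cH)$. For $X\subseteq V$, let
\[
 Z(X):=\max_{f\colon X\to\RR^d}\ \min_{g\colon V\to\RR^d}\big\|p^{-h}N(f)-N(g)\big\|.
\]
The extrema are attained because $N$ takes finitely many values. It is enough to bound $Z$ on average.

\begin{proposition}[Dense models in expectation]\label{prop:exp}
In the setting of Theorem~\ref{thm:transfer}, if $C$ is sufficiently large in terms of $h,d,r,s,K$ and $\eps$, then $\EE Z(V_p)\le\eps E$.
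\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:transfer} assuming Proposition \ref{prop:exp}]
Restricting or extending a labelling shows that $Z(X\cup\{v\})$ and $Z(X\setminus\{v\})$ differ by at most $p^{-h}d_X(v)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} and \eqref{eq:second} therefore give, for $X=V_p$,
\[
 \Var Z(X)\le p^{1-2h}\sum_{v\in V}\EE\,d_X(v)^2\le\frac{2^{h+1}hK}{pn}\,E^2 .
\]
Now apply Proposition~\ref{prop:exp} with $\eps/2$, use Chebyshev's inequality, and increase $C$ if necessary.
\end{proof}

To prove Proposition~\ref{prop:exp}, we split $V$ into boundedly many parts and pass from the random set to the whole ground set one part at a time. Each vertex $v$ of the current part inspects a bounded number of edges through $v$, drawn with the help of a small sample of the random set. Labels that give the same statistics on these edges are nearly interchangeable at $v$, so $v$ has only boundedly many essentially different options. The list of options is a semialgebraic function of the labels on the sample. As the sample is small, Lemma~\ref{lem:ulln} shows that each list is about as frequent in the random set as in the whole part. We can then label the whole part so as to imitate $f$. The key point, Lemma~\ref{lem:local}, is that the new labels are again semialgebraic functions of bounded complexity of the sampled labels, so that the step can be repeated.

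Several ingredients have precedents. Replacing sparse objects by dense ones in turn is the densification strategy of Conlon, Fox and Zhao \cite{CFZ}. Labelling one part after another on the evidence of a small sample goes back to Goldreich, Goldwasser and Ron \cite{GGR}, and Nenadov \cite{Nenadov} also builds dense models from small random samples. A reduction of infinitely many colours to boundedly many classes appears in \cite{AKMMO,LWWY}. There the classes are global, whereas ours depend on the vertex and on the sample.

\subsection{Parts and samples}
We shall choose integers $m$ and $\ell$, a real number $\delta\in(0,1)$, and $C\ge1/\delta$, in this order. Put $q:=\delta p\ge\tau$ and $X:=V_p$. For each value of $X$, fix a labelling $f$ that attains the maximum in $Z(X)$, and extend it by $0$ to all of $V$.

By considering a random partition, we may fix $V=U_1\cup\dots\cup U_m$ such that all but at most $h^2E/m$ edges meet each part in at most one vertex. Let $\cH'$ be the set of edges that do, and let $\deg(v)$ be the degree of $v$ in $\cH'$. Then
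\begin{equation}\label{eq:deg}
 \deg(v)\le\Delta:=KE/n\qquad\text{and}\qquad\sum_{v\in U_i}\deg(v)\le E\quad\text{for all }i\in[m].
\end{equation}
For $e\in\cH'$, let $e^{<i}$ and $e^{>i}$ be the sets of vertices of $e$ in parts of index less than $i$ and greater than $i$, respectively. For $0\le i\le m$, put
\[
 w_i(e):=p^{-|e^{>i}|}\one[e^{>i}\subseteq X].
\]
We shall construct labellings $F_0=f,F_1,\dots,F_m$ of $V$, where $F_i$ differs from $F_{i-1}$ only on $U_i$, and compare the vectors
\[
 T_i:=\sum_{e\in\cH'}w_i(e)\varphi_e(F_i).
\]
The vectors $T_0$ and $T_m$ differ from $p^{-h}N(f|_X)$ and $N(F_m)$ only by the contribution of the edges outside $\cH'$. Hence
\begin{equation}\label{eq:telescope}
 \EE Z(X)\le\frac{2h^2}{m}E+\sum_{i=1}^m\EE\|T_i-T_{i-1}\|.
\end{equation}

The construction uses $m$ rounds of auxiliary random choices. Given $X$, let $S_{ij}$, for $i\in[m]$ and $j\in[\ell]$, be independent random subsets of $X$, each retaining every element independently with probability $\delta$. Thus each $S_{ij}$ is distributed as $V_q$. For $e\in\cH'$ and $v\in U_i$, put
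\[
 w_{ij}(e):=q^{-|e^{>i}|}\one[e^{>i}\subseteq S_{ij}]\qquad\text{and}\qquad W_j(v):=\sum_{v\in e\in\cH'}w_{ij}(e).
\]
Given all these sets, independently for each $v\in U_i$ and $j\in[\ell]$, choose $e_{vj}$ as follows. It equals a given edge $e\in\cH'$ through $v$ with probability $w_{ij}(e)/\max\{W_j(v),\deg(v)\}$, and it equals a dummy symbol $*$ with the remaining probability. \emph{Round $i$} consists of the sets $S_{ij}$ and the choices $e_{vj}$ with $v\in U_i$. Let $\cD$ denote the outcome of all rounds, and let $S:=\bigcup_{i,j}S_{ij}$.

\begin{observation}\label{obs:indep}
The auxiliary choices have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Given $X$, the rounds are independent, and for each $v$ the choices $e_{v1},\dots,e_{v\ell}$ are independent and identically distributed.
\item Given $\cD$, the events $\{v\in X\}$ are independent. Their probabilities $p_v$ satisfy $p_v=1$ for $v\in S$ and $(1-m\ell\delta)p\le p_v\le p$ for $v\notin S$.
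\end{enumerate}
\end{observation}

Indeed, (i) is immediate. For (ii), the choices $e_{vj}$ depend on $X$ only through the sets $S_{ij}$, and for $v\notin S$ Bayes' rule gives $p_v=pz/(1-p+pz)$ with $z=(1-\delta)^{m\ell}$.

\subsection{Labellings with few parameters}
Let $\Gamma$ be the finite set of vectors $\gamma\in\RR^r$ whose entries are non-negative multiples of $1/\ell$ and which satisfy $\|\gamma\|\le1$. Fix a linear order on $\Gamma$. A \emph{type} is a non-empty subset of $\Gamma$.

We now define a family of labellings of $V$ that depends on $\cD$, but not otherwise on $X$ or $f$. It is indexed by a parameter vector $y$, which consists of a \emph{label} $y_u\in\RR^d$ for each $u\in V$ and a \emph{threshold} $y_{i,A,\gamma}\in\RR$ for each $i\in[m]$, each type $A$ and each $\gamma\in A$. Let $L$ be the number of thresholds, so that $L\le m|\Gamma|2^{|\Gamma|}$.

Suppose that maps $G_u(y)$ with values in $\RR^d$ have been defined for all $u\in U_1\cup\dots\cup U_{i-1}$, and let $v\in U_i$. For $a\in\RR^d$, put
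\[
 Q_v(a;y):=\frac1\ell\sum_{j\colon e_{vj}\ne*}\varphi_{e_{vj}}\in\Gamma,
\]
where $\varphi_{e_{vj}}$ is evaluated with the label $a$ at $v$, the label $G_u(y)$ at each $u\in e_{vj}^{<i}$, and the label $y_u$ at each $u\in e_{vj}^{>i}$. The type of $v$ is
\[
 A_v(y):=\{Q_v(a;y)\colon a\in\RR^d\}.
\]
Let $\gamma_v(y)$ be the least $\gamma\in A_v(y)$ with $v\le y_{i,A_v(y),\gamma}$, or the greatest element of $A_v(y)$ if there is none. Finally, let $G_v(y)$ be a label satisfying
\begin{equation}\label{eq:select}
 Q_v(G_v(y);y)=\gamma_v(y).
\end{equation}
We also write $B_{v,A}:=\{y\colon A_v(y)=A\}$.

\begin{lemma}[Bounded complexity]\label{lem:local}
There is a constant $s_*$, depending only on $h,d,r,s,m$ and $\ell$, for which the maps $G_v$ can be chosen so that the following hold for all $i\in[m]$ and $v\in U_i$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $G_v$ and the sets $B_{v,A}$ depend on at most $s_*$ coordinates of $y$ and have complexity at most $s_*$.
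\item The maps $Q_v$ and $G_v$ are determined by rounds $1,\dots,i$. They involve only the labels $y_u$ with $u\in S$ and the thresholds with first index at most $i$. Moreover, $Q_v$ does not involve the thresholds with first index $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$, and call a quantity bounded if it is bounded in terms of $h,d,r,s,m$ and $\ell$. If $e_{vj}\ne*$, then $e_{vj}^{>i}\subseteq S_{ij}\subseteq S$. Hence $Q_v(a;y)$ is computed from $a$, at most $\ell h$ labels $y_u$ with $u\in S$, and at most $\ell h$ earlier maps $G_u$, by applying at most $\ell$ of the maps $\varphi_e$. So it depends on boundedly many coordinates, and it has bounded complexity by Theorem~\ref{thm:qe}(i). The condition $y\in B_{v,A}$ says that, for each of the boundedly many $\gamma\in\Gamma$, there exists $a$ with $Q_v(a;y)=\gamma$ if and only if $\gamma\in A$. Thus $B_{v,A}$ has bounded complexity as well. The same is then true of $\gamma_v$, because each comparison $v\le y_{i,A,\gamma}$ is a linear inequality in one coordinate.

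It follows that $\{(y,a)\colon Q_v(a;y)=\gamma_v(y)\}$ has bounded complexity and involves boundedly many coordinates. It has a non-empty fibre over every $y$, since $\gamma_v(y)\in A_v(y)$. We obtain $G_v$ by applying Theorem~\ref{thm:qe}(ii) in these coordinates, using a choice function that is fixed in advance for each set. Both assertions follow.
\end{proof}

Note that $s_*$ does not depend on $\delta$.

\subsection{Relabelling one part}
We now choose a particular parameter vector $x$, and let $F_i$ be equal to $G_v(x)$ at each $v\in U_1\cup\dots\cup U_i$ and to $f$ elsewhere. We set $x_u:=f(u)$ for all $u\in V$, and we choose the thresholds part by part.

Fix $i$, and suppose that the thresholds with first index less than $i$ have been chosen. By Lemma~\ref{lem:local}(ii), this determines $F_{i-1}$, as well as $Q_v(a):=Q_v(a;x)$ and $A_v:=A_v(x)$ for $v\in U_i$. For each type $A$, put
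\[
 \sigma_A:=\sum_{v\in U_i,\ A_v=A}\deg(v)\qquad\text{and}\qquad\sigma'_A:=\frac1p\sum_{v\in U_i\cap X,\ A_v=A}\deg(v).
\]
Let $\pi_A$ be a probability distribution on $A$ such that
\[
 \sigma'_A\pi_A(\gamma)=\frac1p\sum\big\{\deg(v)\colon v\in U_i\cap X,\ A_v=A,\ Q_v(f(v))=\gamma\big\}\qquad\text{for all }\gamma\in A,
\]
taking the uniform distribution if $\sigma'_A=0$. Let $x_{i,A,\gamma}$ be the largest $z\in\{0,\dots,n\}$ for which the vertices $v\in U_i\cap[z]$ of type $A$ have total degree at most $\sigma_A\sum_{\gamma'\le\gamma}\pi_A(\gamma')$. This total falls short of the stated bound by at most $\Delta$, and the last threshold equals $n$. Consequently, the vertices $v\in U_i$ with $A_v=A$ and $\gamma_v(x)=\gamma$ have total degree within $\Delta$ of $\sigma_A\pi_A(\gamma)$. Using \eqref{eq:select} and $\|\gamma\|\le1$, we obtain
\begin{equation}\label{eq:match}
 \Big\|\sum_{v\in U_i}\deg(v)Q_v(F_i(v))-\frac1p\sum_{v\in U_i\cap X}\deg(v)Q_v(f(v))\Big\|\le\sum_A\big(|\sigma_A-\sigma'_A|+|\Gamma|\Delta\big).
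\end{equation}
This completes the construction. By induction, $F_i$ is determined by $X$ and rounds $1,\dots,i$.

For $v\in U_i$ and $a\in\RR^d$, let $F^{v,a}$ be obtained from $F_{i-1}$ by giving $v$ the label $a$, and put
\[
 P_v(a):=\sum_{v\in e\in\cH'}w_i(e)\varphi_e(F^{v,a})\qquad\text{and}\qquad R_v:=\sup_{a\in\RR^d}\|P_v(a)-\deg(v)Q_v(a)\|.
\]
Each edge of $\cH'$ has at most one vertex in $U_i$, so
\[
 T_i-T_{i-1}=\sum_{v\in U_i}P_v(F_i(v))-\frac1p\sum_{v\in U_i\cap X}P_v(f(v)).
\]
Together with \eqref{eq:match}, this gives
\begin{equation}\label{eq:step}
 \|T_i-T_{i-1}\|\le\sum_{v\in U_i}\Big(1+\frac{\one[v\in X]}p\Big)R_v+\sum_A\big(|\sigma_A-\sigma'_A|+|\Gamma|\Delta\big).
\end{equation}
We bound the two sums separately. The first estimate uses the randomness of the samples with $X$ fixed, and the second uses the randomness of $X$ with the samples fixed.

\begin{lemma}[The sampled edges are representative]\label{lem:sample}
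We have
\[
 \EE\sum_{v\in U_i}\Big(1+\frac{\one[v\in X]}p\Big)R_v\le\Big(44rs^{1/2}(d/\ell)^{1/4}+2\big(2^hK\tau/q\big)^{1/2}\Big)E .
\]
\end{lemma}

\begin{proof}
Let $\EE'$ denote expectation conditional on $X$ and rounds $1,\dots,i-1$, which determine $F_{i-1}$. Fix $v\in U_i$ with $\deg(v)>0$, since otherwise $R_v=0$. For each basis vector $\mathbf b$ of $\RR^r$, consider the $\ell$ sets $\{a\in\RR^d\colon\varphi_{e_{vj}}(F^{v,a})=\mathbf b\}$, taken to be empty when $e_{vj}=*$. They have complexity at most $s$, and they are conditionally independent by Observation~\ref{obs:indep}(i). Lemma~\ref{lem:ulln}, with $M=d$, $\mu=\ell$ and all weights equal to $1$, gives
\[
 \EE'\sup_a\|Q_v(a)-\EE'Q_v(a)\|\le22rs^{1/2}(d/\ell)^{1/4}.
\]
Next, $\EE'w_{i1}(e)=w_i(e)$ for every $e\in\cH'$. Thus the coefficient of $\varphi_e(F^{v,a})$ in $P_v(a)-\deg(v)\,\EE'Q_v(a)$ is
\[
 \EE'\Big[w_{i1}(e)\Big(1-\frac{\deg(v)}{\max\{W_1(v),\deg(v)\}}\Big)\Big]\ge0 .
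\]
These coefficients do not depend on $a$, and their sum over the edges through $v$ is
\[
 \rho_v:=\EE'\max\{W_1(v)-\deg(v),0\}.
\]
Therefore $\EE'R_v\le22rs^{1/2}(d/\ell)^{1/4}\deg(v)+\rho_v$.

The variable $\rho_v$ depends only on $X\cap(U_{i+1}\cup\dots\cup U_m)$, so it is independent of the event $\{v\in X\}$. Also $\EE\rho_v\le(\Var W_1(v))^{1/2}$, as $\EE W_1(v)=\deg(v)$. Lemma~\ref{lem:var}, the Cauchy--Schwarz inequality and \eqref{eq:deg} now give
\[
 \sum_{v\in U_i}\EE\rho_v\le\Big(n\sum_{v\in U_i}2^hK\frac\tau q\deg(v)\frac En\Big)^{1/2}\le\big(2^hK\tau/q\big)^{1/2}E .
\]
Since $1+\one[v\in X]/p$ has mean $2$, the lemma follows.
\end{proof}

\begin{lemma}[Types have the right frequencies]\label{lem:types}
For every type $A$, we have
\[
 \EE|\sigma_A-\sigma'_A|\le\Big(22Ks_*^{1/2}\Big(dm\ell\delta+\frac L{pn}\Big)^{1/4}+2m\ell\delta\Big)E .
\]
\end{lemma}

\begin{proof}
Condition on $\cD$. By Lemma~\ref{lem:local}, the sets $B_{v,A}$ are now fixed sets of complexity at most $s_*$ in a common space $\RR^M$, where $M:=d|S|+L$. Put $b_v:=\one[v\in X]\deg(v)/\Delta\in[0,1]$. We have
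\[
 \sigma'_A-\sigma_A=\sum_{v\in U_i}\deg(v)\Big(\frac{\one[v\in X]}p-1\Big)\one[x\in B_{v,A}],
\]
and $b_v$ is determined by $\cD$ when $v\in S$. So, whatever the value of $x$,
\[
 |\sigma'_A-\sigma_A|\le\frac\Delta p\sup_{y\in\RR^M}\Big|\sum_{v\in U_i\setminus S}\big(b_v-\EE[b_v\mid\cD]\big)\one[y\in B_{v,A}]\Big|+\sum_{v\in U_i}\deg(v)\frac{|p_v-p|}p .
\]
By Observation~\ref{obs:indep}(ii), Lemma~\ref{lem:ulln} applies with $\mu=pn$. It bounds the conditional expectation of the first term by $22Ks_*^{1/2}(M/(pn))^{1/4}E$. We average over $\cD$, using Jensen's inequality and $\EE|S|\le m\ell\delta pn$. For the second term, $\EE p_v=p$ and $p_v\ge(1-m\ell\delta)p$, so
\[
 \EE|p_v-p|=2\,\EE\max\{p-p_v,0\}\le2m\ell\delta p .
\]
The lemma now follows from \eqref{eq:deg}.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
There are fewer than $2^{|\Gamma|}$ types. By \eqref{eq:step} and Lemmas~\ref{lem:sample} and~\ref{lem:types}, we have $\EE\|T_i-T_{i-1}\|\le(\alpha_1+\alpha_2+\alpha_3)E$ for every $i$, where
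\begin{align*}
 \alpha_1&:=44rs^{1/2}(d/\ell)^{1/4},\\
 \alpha_2&:=2^{|\Gamma|}\Big(22Ks_*^{1/2}\Big(dm\ell\delta+\frac L{pn}\Big)^{1/4}+2m\ell\delta+\frac{|\Gamma|K}n\Big),\\
 \alpha_3&:=2\big(2^hK/(\delta C)\big)^{1/2}.
\end{align*}
First choose $m\ge4h^2/\eps$, and then choose $\ell$ so that $\alpha_1\le\eps/(6m)$. This fixes $\Gamma$, $L$ and $s_*$. By \eqref{eq:taun} we have $n\ge pn\ge C/K$. We may therefore choose $\delta$ small enough, and then $C\ge1/\delta$ large enough, that $\alpha_2$ and $\alpha_3$ are also at most $\eps/(6m)$. Now \eqref{eq:telescope} gives $\EE Z(X)\le\eps E$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:ap}}\label{sec:main}

In both cases we check the degree condition and use averaging to find many good configurations in every labelling of the whole ground set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h:=e(H)\ge2$, $v:=v(H)$ and $\tau:=n^{-1/m_k(H)}$. Let $V:=\binom{[n]}k$, and let $\cH$ be the $h$-graph on $V$ whose edges are the edge sets of the copies of $H$. Then $V_p$ is the edge set of $G^{(k)}(n,p)$, and $\binom nv\le e(\cH)\le v!\binom nv$.

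Suppose that $j$ members of $V$ lie in a common copy of $H$ and span $w$ vertices. Then $j-1\le m_k(H)(w-k)$, so they lie in at most $v!\,n^{v-w}\le v!\,\tau^{j-1}n^{v-k}$ copies. Hence $\cH$ is $(K,\tau)$-bounded for some $K=K(H)$ and all large $n$. Since $H$ has two intersecting edges, $m_k(H)\ge1/(k-1)$, and so $\tau|V|\to\infty$.

Take the test with $r=2$ whose first outcome is that the copy realises $\Phi$. Its complexity is bounded in terms of $H$ and $\Phi$. As $\Phi$ is unavoidable, there is some $N\ge v$ such that, in any labelling $g$ of $V$, every $N$-subset of $[n]$ contains a copy realising $\Phi$. Each copy lies in $\binom{n-v}{N-v}$ of these subsets. So the first coordinate of $N(g)$ is at least $\binom nv/\binom Nv\ge2\eps\,e(\cH)$, where $\eps:=1/\big(2\,v!\binom Nv\big)$. By Theorem~\ref{thm:transfer}, a.a.s.\ every labelling of $V_p$ has at least $\eps p^he(\cH)$ copies realising $\Phi$, as required.
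\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ap}]
Let $\cH$ be the $h$-graph of $h$-term progressions in $[n]$, and put $\tau:=n^{-1/(h-1)}$. We have $e(\cH)=\Theta(n^2)$, $\Delta_1(\cH)\le hn$ and $\Delta_j(\cH)\le h^2$ for $j\ge2$. Thus $\cH$ is $(K,\tau)$-bounded for some $K=K(h)$. In any labelling of $[n]$, each of the $\Omega(n^2)$ progressions of length $N$ contains an $h$-term progression whose labels lie in $\Phi$, and each $h$-term progression lies in at most $N^2$ of them. So a proportion of the edges of $\cH$ that is bounded away from $0$ has labels in $\Phi$, and we conclude by Theorem~\ref{thm:transfer} as before.
\end{proof}

\section{Proofs of Theorem \ref{thm:order} and Corollary \ref{cor:girth}}\label{sec:order}

Let $\Phi^{\mathrm{ord}}$ be the semialgebraic $K_t$-pattern, with $d=1$, that is realised when two labels coincide or when the labels are distinct and induce a canonical ordering. Breaking ties arbitrarily and applying Leeb's theorem shows that $\Phi^{\mathrm{ord}}$ is unavoidable. An edge-ordering is a labelling without ties, so Theorem~\ref{thm:main} gives the $1$-statement of Theorem~\ref{thm:order}. For the $0$-statement, we first describe a minimal graph with the ordering property and then show that the random graph contains no such subgraph.

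\subsection{Avoiding canonical cliques}
Let $t\ge4$. Call an edge-ordering \emph{good} if it has no canonical $K_t$. Every $K_4$ inside a canonical $K_t$ is canonical, and the canonical orderings of $K_4$ are, up to relabelling the vertices, those in the following table. The \emph{word} of an ordering records which of the three perfect matchings each edge belongs to, with letters assigned in order of first appearance. The last column lists the positions of the three edges at each vertex.
\[
\begin{array}{c|c|c|c}
\text{key}&\text{ordering}&\text{word}&\text{positions of the stars}\\ \hline
(i,j)&12,13,14,23,24,34&abccba&123,\ 145,\ 246,\ 356\\
(i,-j)&14,13,12,24,23,34&abcbac&123,\ 345,\ 256,\ 146\\
(j,i)&12,13,23,14,24,34&abccba&124,\ 135,\ 236,\ 456\\
(j,-i)&12,23,13,34,24,14&abcacb&136,\ 125,\ 234,\ 456
\end{array}
\]
Swapping the first two edges turns these words into $abccab$, $abcabc$ or $abcbca$, and therefore produces an ordering that is not canonical. Note also that no star occupies the positions $126$ or $156$.

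\begin{lemma}\label{lem:minimal}
Suppose that a graph $B$ has no good ordering, but every proper subgraph of $B$ has one. Then the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every edge of $B$ lies in at least two copies of $K_t$.
\item Every vertex of $B$ has degree at least $t+2$.
\item For every partition of $E(B)$ into two non-empty sets, some copy of $K_t$ has edges in both.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a good ordering of $B-e$. If $e$ lies in no copy of $K_t$, we may insert it anywhere. If it lies in exactly one copy $Q$, we may insert it immediately before or immediately after the first edge $e'$ of $Q-e$. Some $K_4$ in $Q$ contains both $e$ and $e'$, and its two resulting orderings differ by swapping the first two edges. So one of the two insertions makes $Q$ non-canonical and gives a good ordering of $B$.

For (b), suppose that $v$ has degree at most $t+1$, and take a good ordering of $B-v$. Split the edges at $v$ as evenly as possible into \emph{early} and \emph{late} edges, with at least as many early ones as late ones. Place the early edges before all other edges and the late edges after all other edges. A copy of $K_t$ that has both an early and a late edge contains a $K_4$ in which the star at $v$ occupies the positions $126$ or $156$, so it is not canonical. Any other copy through $v$ has its $t-1$ edges at $v$ in one class, which requires $t-1\le\lceil(t+1)/2\rceil$. This forces $t=4$, and the copy must use all three early edges. There is at most one such copy, and we can order the early edges so that its word is $abcabc$. Again we have a good ordering of $B$.

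If (c) failed, we could concatenate good orderings of the two sets.
\end{proof}

\subsection{Growing unions of cliques}
For $t\ge3$ and a graph $F$, put
\[
 \lambda(F):=v(F)-\frac{2e(F)}{t+1}.
\]
Then $\lambda(K_2)=\lambda(K_t)=2t/(t+1)$. If $p=cn^{-2/(t+1)}$, the expected number of copies of $F$ in $G(n,p)$ is at most $c^{e(F)}n^{\lambda(F)}$. A \emph{step} replaces $F$ by $F\cup Q$, where $Q$ is a copy of $K_t$ that shares an edge with $F$ and is not contained in $F$. The step is \emph{regular} if $Q$ has exactly two vertices in $F$, and \emph{irregular} otherwise.

\begin{lemma}\label{lem:step}
A regular step does not change $\lambda$, and an irregular step decreases it by at least $1/(t+1)$.
\end{lemma}

\begin{proof}
The decrease is $\lambda(F\cap Q)-\lambda(K_t)$. Let $j:=v(F\cap Q)$. If $j=2$, then $F\cap Q=K_2$ and the decrease is $0$. If $3\le j<t$, it is at least $\lambda(K_j)-\lambda(K_t)=(j-2)(t-j)/(t+1)$. If $j=t$, then $F\cap Q$ misses an edge of $Q$, and the decrease is at least $2/(t+1)$.
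\end{proof}

The next argument uses a growth process of the kind familiar from the $0$-statement of Theorem~\ref{thm:RR}; see \cite{RR93,NS}.

\begin{proof}[Proof of Theorem \ref{thm:order}]
It remains to prove the $0$-statement, and by monotonicity we may take $p=\frac13n^{-2/(t+1)}$. If $G(n,p)$ has no good ordering, then it contains a graph $B$ as in Lemma~\ref{lem:minimal}. By (b), we have $\lambda(B)<0$.

Starting from a copy $F_0$ of $K_t$, we grow subgraphs $F_0\subset F_1\subset\cdots$ of $B$ by steps, numbering the vertices in order of appearance. We stop as soon as $\lambda(F_i)<0$ or $i=\lceil3\log n\rceil$. If $i=0$ or the last step was regular, then the last two vertices are adjacent and have degree $t-1$ in $F_i$. The edge between them lies in just one copy of $K_t$ in $F_i$. By (a) it lies in a second copy in $B$, which we add. If the last step was irregular, we make any step inside $B$. One exists by (c), because $\lambda(F_i)\ge0$ implies that $F_i\ne B$.

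By Lemma~\ref{lem:step}, there are at most $2t+1$ irregular steps. The final graph, with its numbered vertices, is determined by the set of old vertices used in each step. This set is the pair of last two vertices, except possibly in the at most $4t+2$ steps that are irregular or immediately follow an irregular step. Hence there are only $(\log n)^{O(1)}$ possible final graphs $F$. If $\lambda(F)<0$, then $\lambda(F)\le-1/(t+1)$, and $F$ appears in $G(n,p)$ with probability at most $n^{-1/(t+1)}$. Otherwise $e(F)\ge3\log n$ and $\lambda(F)<2$, so $F$ appears with probability at most $3^{-3\log n}n^2\le1/n$. A union bound completes the proof.
\end{proof}

\subsection{Large girth}
We finish with the usual deletion argument, for which we need the counting assertion in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:girth}]
Let $c$ and $C\ge1$ be given by Theorem~\ref{thm:main} for $H=K_t$. Put $p:=Cn^{-2/(t+1)}$ and $h:=\binom t2$, and let $X$ be the edge set of $G(n,p)$.

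Build the union $F$ of a $K_t$-cycle by adding $Q_1,\dots,Q_j$ in turn. A graph obtained from $K_t$ by regular steps contains no copies of $K_t$ other than the ones used to build it. So, until an irregular step occurs, each addition is a genuine step. The last copy $Q_j$ shares two edges with the earlier ones, so it cannot be added by a regular step. Some step is therefore irregular, and Lemma~\ref{lem:step} gives $\lambda(F)\le\lambda(K_2)-1/(t+1)$. It follows that the expected number of $K_t$-cycles of length at most $g$ is $O(n^{2-1/(t+1)}p)$.

Let $D\subseteq X$ consist of the edge $e_1$ of each of these cycles, and let $G$ be obtained from $G(n,p)$ by deleting $D$. Then $G$ has no $K_t$-cycle of length at most $g$. With $\cH$ as in the proof of Theorem~\ref{thm:main}, the number of copies of $K_t$ that we destroyed is at most
\[
 \sum_{e\in D}d_X(e)\le\Big(|D|\sum_{e\in X}d_X(e)^2\Big)^{1/2}.
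\]
Since $d_X(e)$ is independent of the event $\{e\in X\}$, inequality \eqref{eq:second} shows that the last sum has expectation $O(p^{2h-1}n^{2t-2})$. By Markov's inequality, with probability at least $1/2$ we destroyed only $O(n^{-1/(2t+2)}n^tp^h)$ copies. For large $n$, we may fix an outcome for which this bound and the conclusion of Theorem~\ref{thm:main} both hold. Any labelling of $G$ extends to a labelling of $G(n,p)$, which has at least $cn^tp^h$ copies of $K_t$ realising $\Phi$. At least one of them lies in $G$, so $G\to\Phi$. The final assertion is the case $\Phi=\Phi^{\mathrm{ord}}$.
\end{proof}

\end{document}
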